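\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\partial}
\newcommand{\dr}{\partial_{\mathrm{reg}}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Capillary heights in nested tubes]{Capillary heights in nested tubes and a question of Miranda}
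\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miranda asked whether a liquid always rises higher in a capillary tube than in a tube whose cross section contains that of the first. We determine, for every positive gravity, every acute contact angle and every dimension, the smooth outer sections for which the answer is affirmative: they are exactly those whose contact line is horizontal on each component of the wall. Hence the ball is the only one with connected boundary. We also show that the answer is negative for every section with a flat piece of wall, that the ball is the only uniformly convex section which lifts higher than all convex sections containing it, and that the answer is affirmative for some ring-shaped sections with no rotational symmetry.
\end{abstract}

\maketitle

\section{Introduction}

The height reached by a liquid in a vertical tube dipped in a large reservoir is among the oldest subjects of the theory of surfaces with prescribed mean curvature; we refer to the monograph~\cite{Finn}. If the cross section of the tube is a bounded domain $\Om\subset\R^n$, $n\ge2$, the height $u=u_\Om$ solves
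\begin{equation}\label{eq:cap}
\dive Tu=\ka u\quad\text{in }\Om,\qquad Tu\cdot\nu=\beta\quad\text{on }\de\Om,\qquad Tu=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}.
\end{equation}
Here $\nu$ is the outer unit normal, $\ka>0$ is proportional to gravity, and $\beta=\cos\gamma$, with $\gamma\in(0,\pi/2)$ the contact angle. The physical case is $n=2$. Obtuse angles reduce to acute ones by changing the sign of $u$.

Everyday experience suggests that narrower tubes lift higher. M.~Miranda asked whether this is a theorem, that is, whether
\begin{equation}\label{eq:miranda}
\om\subset\Om\qquad\Longrightarrow\qquad u_\om\ge u_\Om\quad\text{in }\om,
\end{equation}
see~\cite{FK} and~\cite[Chapter~5]{Finn}. In the limit case $\gamma=0$ this follows from the comparison principle of Concus and Finn~\cite{CF}. For $\gamma>0$ it is known to hold when $\Om$ is a disc, and also when $\om$ is a disc and $\Om$ satisfies suitable geometric conditions, see~\cite{Siegel,Finn,FK}. It is also known to fail for some pairs. The problem is thus to decide for which sections it holds. The most general negative result we are aware of is due to Finn and Kosmodem'yanskii. We write $P(\cdot)$ for perimeter and $|\cdot|$ for volume.

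\begin{thm}[\cite{FK}]\label{thm:FK}
Let $\Om\subset\R^2$ admit a zero gravity solution, in the variational sense, for the angle $\gamma$. Suppose that at some point the inward curvature of $\de\Om$ exceeds $P(\Om)/|\Om|$. Then there is a subdomain $\om$ for which~\eqref{eq:miranda} fails for all sufficiently small $\ka$.
\end{thm}

The mechanism behind this theorem is isoperimetric. Integrating~\eqref{eq:cap} one gets
\begin{equation}\label{eq:volume}
\ka\int_\om(u_\om-u_\Om)=\beta P(\om)-\ka\int_\om u_\Om,
\end{equation}
so that~\eqref{eq:miranda} fails whenever the prescribed curvature functional on the right-hand side is negative. For small $\ka$ this functional is close to a multiple of $P(\om)-\lambda|\om|$, with $\lambda=P(\Om)/|\Om|$, and the curvature assumption forces the latter to take negative values. Theorem~\ref{thm:FK} leaves undecided all sections with moderate curvature, such as ellipses of small eccentricity, and it gives no information when gravity is not small.

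In this paper we settle the problem for smooth sections, with no restriction on $\ka$, $\gamma$ or $n$. We show in Theorem~\ref{thm:main} that~\eqref{eq:miranda} holds for all $\om$ if and only if $u_\Om$ is locally constant on $\de\Om$. By Serrin's symmetry theorem~\cite{Serrin}, the disc is then the only smooth simply connected section in the plane for which the answer is affirmative. The main step is Theorem~\ref{thm:local}: near any point where the contact line has nonzero slope, one can push the wall inwards so that the liquid goes down. This effect is local, so it applies also to sections with corners. It cannot be detected through~\eqref{eq:volume}, since for sections close to a ball that quantity is nonnegative for all $\om$, see Proposition~\ref{prop:near}.

When the wall is disconnected, rigidity is lost. Spherical shells satisfy~\eqref{eq:miranda}, and in Theorem~\ref{thm:rings} we find non-radial sections which do as well. They bifurcate from shells, following a scheme used for the torsion equation by Kamburov and Sciaraffia~\cite{KS}.

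The results are stated in Section~\ref{sec:results}. Section~\ref{sec:properties} gathers the standard facts on~\eqref{eq:cap} that we use. In Section~\ref{sec:local} we construct the perturbation of the wall, and in Section~\ref{sec:structure} we deduce the classification. Section~\ref{sec:rings} contains the non-radial examples. In Section~\ref{sec:volume} we discuss the weaker comparison of lifted volumes.

\section{Statement of the main results}\label{sec:results}

Unless otherwise stated, $n\ge2$, $\ka>0$ and $\beta\in(0,1)$ are fixed, and we set $p=\beta/\sqrt{1-\beta^2}$. A \emph{domain} is a bounded, connected, open subset of $\R^n$. We denote by $\dr\Om$ the set of boundary points near which $\Om$ is the subgraph of a $C^\infty$ function. We call $\Om$ \emph{smooth} if $\dr\Om=\de\Om$, and \emph{piecewise smooth} if $\mathcal H^{n-1}(\de\Om\setminus\dr\Om)=0$. In the latter case the boundary condition in~\eqref{eq:cap} is imposed on $\dr\Om$ only, and this determines $u_\Om$, see Proposition~\ref{prop:existence}. A smooth convex domain is \emph{uniformly convex} if its principal curvatures are positive.

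\begin{defin}
A piecewise smooth domain $\Om$ is a \emph{Miranda domain} if $u_\om\ge u_\Om$ in $\om$ for every piecewise smooth domain $\om\subset\Om$.
\end{defin}

Given $f\in C_c^\infty(\dr\Om)$ and $|t|$ small, we let $\Om_t$ be the domain obtained by moving each point $x\in\dr\Om$ to $x-tf(x)\nu(x)$. If $f\ge0$ and $t>0$, then $\Om_t\subset\Om\subset\Om_{-t}$.

\begin{thm}\label{thm:local}
Let $\Om$ be piecewise smooth, and let $x_0\in\dr\Om$ be a point at which the tangential gradient of $u_\Om$ does not vanish. For every $r>0$ there exist a nonnegative $f\in C_c^\infty(\dr\Om\cap B_r(x_0))$, a point $x_*\in\Om\cap B_r(x_0)$ and $c>0$ such that, for all small $t>0$,
\[
u_{\Om_t}(x_*)\le u_\Om(x_*)-ct,\qquad u_{\Om_{-t}}(x_*)\ge u_\Om(x_*)+ct.
\]
\end{thm}

A sloping contact line turns out to be the only obstruction to~\eqref{eq:miranda}.

\begin{thm}\label{thm:main}
For a smooth domain $\Om$ the following are equivalent:
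\begin{itemize}
\item[(i)] $\Om$ is a Miranda domain;
\item[(ii)] $u_\Om$ is constant on each connected component of $\de\Om$;
\item[(iii)] $|Tu_\Om|\le\beta$ in $\Om$.
\end{itemize}
If $\de\Om$ is connected, they hold if and only if $\Om$ is a ball. If they fail, then~\eqref{eq:miranda} is violated by smooth subdomains arbitrarily $C^\infty$-close to $\Om$, which are uniformly convex whenever $\Om$ is.
\end{thm}

For sections with corners we do not claim a full classification. The next corollary covers however all polytopes, as well as stadiums and polygons with rounded corners.

\begin{cor}\label{cor:flat}
A piecewise smooth domain whose regular boundary contains a nonempty open subset of a hyperplane is not a Miranda domain.
\end{cor}

One may also fix the inner section and let the outer one vary.

\begin{cor}\label{cor:inner}
Let $\om$ be a uniformly convex domain. Then $u_\om\ge u_\Om$ in $\om$ for all convex, piecewise smooth domains $\Om\supset\om$ if and only if $\om$ is a ball.
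\end{cor}

What is new in Theorem~\ref{thm:main} and Corollary~\ref{cor:inner} is the necessity of the conditions. Their sufficiency follows from barrier arguments of the kind used in~\cite{Siegel,Finn,FK}, which we include for completeness.

Finally, the connectedness of $\de\Om$ cannot be dropped from Theorem~\ref{thm:main}, even if one adds spherical shells to the list.

\begin{thm}\label{thm:rings}
For every $n\ge2$, $\ka>0$ and $\beta\in(0,1)$ there exist Miranda domains with analytic boundary which are diffeomorphic to a spherical shell and are not radially symmetric about any point.
\end{thm}

\section{Properties of capillary surfaces}\label{sec:properties}

The results of this section are known or routine. We write $T(\xi)=\xi/\sqrt{1+|\xi|^2}$, so that $Tu=T(\nabla u)$, and $Nu=\dive Tu-\ka u$. The matrix $DT(\xi)$ is symmetric and positive definite. Given a solution $u$, we put
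\begin{equation}\label{eq:L}
a=DT(\nabla u),\qquad Lv=-\dive(a\nabla v)+\ka v.
\end{equation}
Thus $-L$ is the linearization of $N$ at $u$, and $L(\de_eu)=0$ for every direction $e$.

\begin{prop}\label{prop:existence}
If $\Om$ is piecewise smooth, then~\eqref{eq:cap} has exactly one solution $u_\Om\in C^\infty(\Om\cup\dr\Om)$, and $u_\Om>0$ in $\Om$.
\end{prop}

For existence and regularity in smooth domains see~\cite{Gerhardt,SS}. The height and gradient estimates involved are local~\cite{CF,SS}, so the general case follows by smoothing $\Om$ near its singular set; see also~\cite{FG}. Uniqueness and nonnegativity follow from the next lemma, and positivity from the strong maximum principle. The lemma is a form of the comparison principle of~\cite{CF}.

\begin{lem}[Comparison]\label{lem:comparison}
Let $\Om$ be piecewise smooth and let $v,w\in C^2(\Om\cup\dr\Om)$ satisfy $Nv\ge0\ge Nw$ in $\Om$ and $Tv\cdot\nu\le Tw\cdot\nu$ on $\dr\Om$. Then $v\le w$.

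If $w$ is defined, and these assumptions hold, only inside a ball $B_R(0)$, then $v\le w$ in $\Om\cap B_R(0)$, provided that $Tw\cdot x/|x|\to1$ uniformly as $|x|\uparrow R$.
\end{lem}

\begin{proof}
Let $m=\min\{(v-w)_+,1\}$, and let $\chi\ge0$ be a Lipschitz function vanishing near $S=\de\Om\setminus\dr\Om$. Since $(Tv-Tw)\cdot\nabla m\ge0$, the divergence theorem gives
\[
\ka\int_\Om\chi\, m\,(v-w)\le\int_\Om m\,(Tw-Tv)\cdot\nabla\chi.
\]
As $S$ is compact and $\mathcal H^{n-1}(S)=0$, there are such functions $\chi_j$ with $0\le\chi_j\le1$, $\chi_j\to1$ a.e.\ and $\int|\nabla\chi_j|\to0$. Since $|T|\le1$, the first claim follows from Fatou's lemma. For the second, multiply $\chi_j$ by the radial function which decreases linearly from $1$ to $0$ as $|x|$ goes from $R-2\e$ to $R-\e$. The additional term on the right is at most $\e^{-1}\int(1-Tw\cdot x/|x|)$, the integral being over the part of $\Om$ in that layer, and this tends to $0$ with $\e$.
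\end{proof}

Clearly, the first part of the lemma holds also in $C^2$ domains. From now on $\alpha\in(0,1)$ is fixed.

\begin{lem}\label{lem:dependence}
Let $\Om$ be smooth and $k\ge2$. If $\Phi$ is close to the identity in $C^{k,\alpha}(\overline\Om;\R^n)$, then~\eqref{eq:cap} has a unique $C^{k,\alpha}$ solution in $\Phi(\Om)$, and the map $\Phi\mapsto u_{\Phi(\Om)}\circ\Phi\in C^{k,\alpha}(\overline\Om)$ is smooth.
\end{lem}

\begin{proof}
Pulled back by $\Phi$, the equation and the boundary condition define a smooth map of $(\Phi,u\circ\Phi)$ with values in $C^{k-2,\alpha}(\overline\Om)\times C^{k-1,\alpha}(\de\Om)$. At $(\mathrm{id},u_\Om)$ its derivative in the second variable is $v\mapsto(-Lv,a\nabla v\cdot\nu)$. As $\ka>0$, this is an isomorphism by Schauder theory~\cite[Section~6.7]{GT}, and the implicit function theorem applies.
\end{proof}

We shall also need the following theorem.

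\begin{thm}[Serrin~\cite{Serrin}]\label{thm:serrin}
If $\Om$ is smooth and $u_\Om$ is constant on $\de\Om$, then $\Om$ is a ball.
\end{thm}

This is~\cite[Theorem~2]{Serrin} applied to $c-u_\Om$, where $c$ is the boundary value. That function is positive in $\Om$ because $\dive Tu_\Om>0$.

\section{Perturbing the wall along a sloping contact line}\label{sec:local}

Here we prove Theorem~\ref{thm:local}. To first order, displacing the wall produces a boundary flux which involves the derivative of the displacement in the direction of steepest ascent of the contact line. We choose as displacement a thin ridge running in that direction, shaped so that the flux consists only of a sink at the lower end and a source at the upper end. If the sink is concentrated enough, it prevails near the lower end over all other effects. The following lemma quantifies this.

\begin{lem}\label{lem:green}
Let $D$ be a smooth domain, let $a$ be a smooth field of symmetric, positive definite matrices on $\overline D$, and let $L$ be as in~\eqref{eq:L}. For a smooth $\rho\ge0$ on $\de D$, let $G_\rho\in C^\infty(\overline D)$ solve
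\[
LG_\rho=0\quad\text{in }D,\qquad a\nabla G_\rho\cdot\nu=\rho\quad\text{on }\de D.
\]
\begin{itemize}
\item[(i)] For every $\delta_0>0$ there is $C$, independent of $\rho$, such that $G_\rho$ and its derivatives up to order two are bounded by $C\int_{\de D}\rho$ at all points of $\overline D$ at distance at least $\delta_0$ from $\spt\rho$.
\item[(ii)] If $\int_{\de D}\rho_\delta=1$ and $\spt\rho_\delta$ shrinks to a point as $\delta\to0$, then $\max_{\spt\rho_\delta}G_{\rho_\delta}\to+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Set $\mathcal E(v,\varphi)=\int_Da\nabla v\cdot\nabla\varphi+\ka v\varphi$, so that $\mathcal E(G_\rho,\varphi)=\int_{\de D}\rho\varphi$ for all $\varphi\in H^1(D)$. Testing with the negative part of $G_\rho$ and with $1$, we find $G_\rho\ge0$ and $\ka\|G_\rho\|_{L^1(D)}=\int_{\de D}\rho$. Away from $\spt\rho$ both the equation and the boundary condition are homogeneous. Hence (i) follows from the local maximum principle and the local Schauder estimates for the conormal problem, see~\cite{GT,Lieberman}.

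Since $n\ge2$, points have zero capacity. Thus, for every $\e>0$ there is a smooth $\varphi$, equal to $1$ near the limit point, with $\mathcal E(\varphi,\varphi)<\e$. For small $\delta$, the function $G=G_{\rho_\delta}$ satisfies $\mathcal E(G,\varphi)=1$. By the Cauchy--Schwarz inequality,
\[
\max_{\spt\rho_\delta}G\ge\int_{\de D}\rho_\delta G=\mathcal E(G,G)\ge\frac1\e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $u=u_\Om$, and let all balls be centered at $x_0$. Decreasing $r$, we may assume that $\de\Om\cap B_{3r}\subset\dr\Om$, that the signed distance $d$ from $\de\Om$, positive in $\Om$, is smooth in $B_{3r}$, and that there is a smooth domain $D\subset\Om$ with
\[
D\cap B_{2r}=\Om\cap B_{2r},\qquad\overline D\subset\Om\cup\dr\Om.
\]
Functions which are smooth up to $\de\Om\cap B_{3r}$ are extended smoothly across it. We divide the proof into four steps.

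\emph{\underline{Step (i).} The linearized boundary condition.} On $\dr\Om$ define
\[
Y=Tu-\beta\nu,\qquad q=\de_\nu(Tu)\cdot\nu,\qquad\mathcal Bf=-Y\cdot\nabla_\tau f+qf,
\]
where $\nabla_\tau$ is the tangential gradient. The field $Y$ is tangent to $\de\Om$, and $Y(x_0)\ne0$ by assumption. The outer normal to $\Om_t$ at $x-tf(x)\nu(x)$ is $\nu_t=\nu(x)+t\nabla_\tau f(x)+O(t^2)$. Therefore, for fixed smooth $f$ and $z$,
\begin{equation}\label{eq:expansion}
T(u+tz)(x-tf\nu)\cdot\nu_t=\beta+t\,\big(a\nabla z\cdot\nu-\mathcal Bf\big)(x)+O(t^2),
\end{equation}
uniformly in $x\in\de\Om\cap\overline{B_{2r}}$.

\emph{\underline{Step (ii).} The ridge.} As $Y(x_0)\ne0$, there are coordinates $(s,y)\in\R\times\R^{n-2}$, with $|s|<2h$ and $|y|<h$, on a neighborhood of $x_0$ in $\de\Om\cap B_{r/2}$, such that $x_0=(0,0)$ and $Y=\de_s$. If $n=2$ the variable $y$ is absent. With $\mu(s,y)=\exp(-\int_0^sq(\sigma,y)\,d\sigma)$ we have
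\[
\mathcal Bf=-\mu^{-1}\de_s(\mu f).
\]
For $0<\delta<h/4$, let $b_\delta\ge0$ be a nonzero smooth function supported in $\{|(s,y)|<\delta\}$, and set
\[
f(s,y)=\frac1{\mu(s,y)}\int_{s-h}^sb_\delta(\sigma,y)\,d\sigma.
\]
Then $f\ge0$ has compact support in the chart, and
\[
\mathcal Bf=\rho_1-\rho_0,\qquad\rho_0=\frac{b_\delta(s,y)}{\mu(s,y)},\qquad\rho_1=\frac{b_\delta(s-h,y)}{\mu(s,y)}.
\]
We normalize $b_\delta$ so that $\int_{\de\Om}\rho_0=1$. Then $\int_{\de\Om}\rho_1\le C$. Here and below, $C$ denotes constants \emph{independent of $\delta$}.

Let $v=G_{\rho_1}-G_{\rho_0}$, with the notation of Lemma~\ref{lem:green}. Then $Lv=0$ in $D$ and $a\nabla v\cdot\nu=\mathcal Bf$ on $\de\Om\cap B_{2r}$. Both $\rho_0$ and $\rho_1$ are supported in $B_{r/2}$, and the distance between their supports is bounded from below. Hence Lemma~\ref{lem:green} yields
\begin{equation}\label{eq:v}
\|v\|_{C^2(\overline D\setminus B_r)}\le C,\qquad\lim_{\delta\to0}\,\min_{\spt\rho_0}v=-\infty.
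\end{equation}

\emph{\underline{Step (iii).} Localization.} Fix smooth functions $\eta,\theta\colon\R^n\to[0,1]$ such that $\eta=1$ on $B_r$, $\spt\eta\subset B_{3r/2}$, $\theta=1$ on $B_{3r/2}$ and $\spt\theta\subset B_{2r}$. The functions $L(\eta v)$ on $\Om$ and $a\nabla(\eta v)\cdot\nu-\mathcal Bf$ on $\dr\Om$ vanish in $B_r$, so by~\eqref{eq:v} they are bounded by $C$. Define on the whole of $\Om\cup\dr\Om$
\[
z=\eta v-K\theta d+K'.
\]
On the boundary one has $\nabla(-\theta d)=\theta\nu$. We can thus choose first $K>0$ and then $K'>0$, both independent of $\delta$, so that
\begin{equation}\label{eq:z}
a\nabla z\cdot\nu-\mathcal Bf\ge1\quad\text{on }\de\Om\cap\overline{B_{3r/2}},\qquad Lz\ge1\quad\text{in }\Om.
\end{equation}
For the second inequality we have used $LK'=\ka K'$. On $\spt\rho_0$ we have $z=v+K'$. By~\eqref{eq:v} we can now fix $\delta$ so small that $z$ is negative at some point of $\spt\rho_0$. By continuity, $z(x_*)=-c<0$ at some $x_*\in\Om\cap B_r$. The functions $f$ and $z$ are fixed from now on.

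\emph{\underline{Step (iv).} The barriers.} Let $w_t=u+tz$. We claim that, for $|t|$ small,
\begin{equation}\label{eq:barrier}
t\,Nw_t\le0\quad\text{in }\Om_t,\qquad t\,(Tw_t\cdot\nu_t-\beta)\ge0\quad\text{on }\dr\Om_t.
\end{equation}
Outside $B_{2r}$ one has $w_t=u+tK'$, whence $Nw_t=-t\ka K'$. In $\Om_t\cap B_{2r}$ one has $Nw_t=Nu-tLz+O(t^2)$. The smooth function $Nu$ vanishes in $\Om$, and $\Om_t$ lies within distance $O(|t|)$ of $\Om$. Hence $Nu=O(t^2)$ there, while $Lz\ge1/2$ by~\eqref{eq:z}. This proves the first inequality in~\eqref{eq:barrier}.

At the points of $\de\Om_t$ coming from $\de\Om\cap\overline{B_{3r/2}}$, the second inequality follows from~\eqref{eq:expansion} and~\eqref{eq:z}. At the remaining regular points the wall has not moved, and $\nabla w_t=\nabla u+tK\theta\nu$. There the inequality holds because $\sigma\mapsto T(\nabla u+\sigma\nu)\cdot\nu$ is increasing.

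By~\eqref{eq:barrier} and Lemma~\ref{lem:comparison}, for small $t>0$ we get $u_{\Om_t}\le w_t$ and $u_{\Om_{-t}}\ge w_{-t}$. It remains to evaluate these inequalities at $x_*$.
\end{proof}

\section{Structure of Miranda domains}\label{sec:structure}

At a regular boundary point where $\nabla_\tau u_\Om=0$, the boundary condition reads
\begin{equation}\label{eq:normal}
\nabla u_\Om=p\,\nu.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) fails, then Theorem~\ref{thm:local} applies at some point, and~\eqref{eq:miranda} fails for $\om=\Om_t$ and all small $t>0$. This shows that (i) implies (ii). It also gives the last assertion of the theorem, since $\Om_t\to\Om$ in $C^\infty$.

Assume (ii). For every unit vector $e$ we have $L(\de_eu_\Om)=0$ in $\Om$, and $|\de_eu_\Om|\le p$ on $\de\Om$ by~\eqref{eq:normal}. The maximum principle gives $|\nabla u_\Om|\le p$ in $\Om$, which is (iii).

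Assume (iii), and let $\om\subset\Om$ be piecewise smooth. Then $Tu_\Om\cdot\nu\le\beta$ on $\dr\om$, and Lemma~\ref{lem:comparison} in $\om$ gives $u_\Om\le u_\om$. Thus (i) holds.

Finally, the solution in a ball is radial by uniqueness, so balls satisfy (ii). Conversely, if $\de\Om$ is connected and (ii) holds, then $\Om$ is a ball by Theorem~\ref{thm:serrin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Suppose that $\Om$ is a Miranda domain, and let $\Gamma\subset\dr\Om$ be a connected open subset of $\{x_n=0\}$. By Theorem~\ref{thm:local}, the function $u=u_\Om$ satisfies~\eqref{eq:normal} on $\dr\Om$. In particular $\nabla u$ is constant on $\Gamma$ and parallel to $e_n$. Hence, for $i<n$, the function $\de_iu$ vanishes on $\Gamma$ together with its gradient. Extend it by zero across $\Gamma$, and extend $a$ smoothly. As $L(\de_iu)=0$, the unique continuation property~\cite{Aronszajn} gives $\de_iu=0$ near $\Gamma$, and then in all of $\Om$. By~\eqref{eq:normal} we infer that $\nu=\pm e_n$ everywhere on $\dr\Om$. With $\chi_j$ as in the proof of Lemma~\ref{lem:comparison}, we obtain
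\[
0=\int_\Om\de_1(\chi_jx_1)\longrightarrow|\Om|,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inner}]
If $\om$ is not a ball, then $u_\om$ is not constant on the connected set $\de\om$, by Theorem~\ref{thm:serrin}. Theorem~\ref{thm:local} provides domains $\om_{-t}\supset\om$, convex for small $t>0$, with $u_{\om_{-t}}(x_*)>u_\om(x_*)$.

Let now $\om=B_r(0)$ and $u_\om(x)=U(|x|)$. Continue $U$, as a solution of the radial equation, to its maximal interval $[0,R)$, where $R>r$. The function $s=U'/\sqrt{1+U'^2}$ satisfies
\begin{equation}\label{eq:radial}
\frac{s(\rho)}\rho=\ka\int_0^1\sigma^{n-1}U(\sigma\rho)\,d\sigma.
\end{equation}
Since $U(0)>0$, both $U$ and $s(\rho)/\rho$ are positive and increasing. Thus $R<\infty$, and by maximality $s(\rho)\to1$ as $\rho\uparrow R$. Put $w(x)=U(|x|)$. If $\Om\supset B_r(0)$ is convex, then $|x|\ge x\cdot\nu\ge r$ on $\dr\Om$. Hence on $\dr\Om\cap B_R(0)$
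\[
Tw\cdot\nu=\frac{s(|x|)}{|x|}\,x\cdot\nu\ge s(r)=\beta,
\]
and the second part of Lemma~\ref{lem:comparison} gives $u_\Om\le w=u_\om$ in $\om$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rings}}\label{sec:rings}

For $b>1$ consider the shell $A_b=\{1<|x|<b\}$, and write $r_0=1$, $r_1=b$. The solution $u=u(r)$ in $A_b$ is radial, so $A_b$ is a Miranda domain and $|u'|\le p$, by Theorem~\ref{thm:main}. Moreover, $u'(r_i)=\epsilon_ip$, where $\epsilon_0=-1$ and $\epsilon_1=1$. We set
\[
W=\sqrt{1+u'^2},\qquad m_i=r_i^{n-1}W(r_i)^{-3},\qquad\sigma_i=\frac{m_i\,u''(r_i)}p.
\]
If $Y_\ell$ is a spherical harmonic of degree $\ell$ and $\lambda=\lambda_\ell:=\ell(\ell+n-2)$, the equation $L(\psi(r)Y_\ell)=0$ becomes
\begin{equation}\label{eq:ode}
-r^{1-n}\big(r^{n-1}W^{-3}\psi'\big)'+\Big(\frac\lambda{r^2W}+\ka\Big)\psi=0\qquad\text{in }(1,b).
\end{equation}
We couple it with the conditions
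\begin{equation}\label{eq:robin}
\psi'(r_i)=\frac{u''(r_i)}{u'(r_i)}\,\psi(r_i),\qquad i=0,1.
\end{equation}
This is a regular Sturm--Liouville problem in the parameter $-\lambda$, associated with the quadratic form
\[
Q_\lambda(\psi)=\int_1^b\Big(\frac{\psi'^2}{W^3}+\Big(\frac\lambda{r^2W}+\ka\Big)\psi^2\Big)r^{n-1}\,dr-\sum_{i=0,1}\sigma_i\psi(r_i)^2.
\]
It has nontrivial solutions exactly for a sequence of values $\Lambda_1(b)>\Lambda_2(b)>\cdots$ of $\lambda$. The $j$-th eigenfunction has $j-1$ zeros in $(1,b)$, and the index of $Q_\lambda$ on $H^1(1,b)$ is the number of $j$ with $\Lambda_j(b)>\lambda$.

\begin{lem}\label{lem:eigenvalues}
One has $\Lambda_2(b)=n-1$ for all $b>1$. The function $\Lambda_1$ is continuous, and $\Lambda_1(b)\to+\infty$ as $b\downarrow1$.
\end{lem}

\begin{proof}
Since $\de_1u=u'(r)x_1/r$ is annihilated by $L$, the function $u'$ solves~\eqref{eq:ode} with $\lambda=n-1$. It trivially satisfies~\eqref{eq:robin}. With $s=u'/W$ we have $(r^{n-1}s)'=\ka r^{n-1}u>0$, so $u'$ has exactly one zero. Hence $\Lambda_2(b)=n-1$.

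Continuity follows from Lemma~\ref{lem:dependence} and from the formula
\[
\Lambda_1(b)=\max_{\psi\ne0}\frac{-Q_0(\psi)}{\int_1^br^{n-3}W^{-1}\psi^2\,dr}.
\]
Let $b\downarrow1$. The mean value of $\ka u$ is $\beta P(A_b)/|A_b|$, which diverges, while $\osc u\le p(b-1)$. Therefore $W^{-3}u''=s'=\ka u-(n-1)s/r$ tends to $+\infty$ uniformly, and so do $\sigma_0$ and $\sigma_1$. The choice $\psi=1$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Let $X$ be the space of functions in $C^{2,\alpha}(\Sp)$ which have zero mean and are invariant under $O(n-1)\times O(1)$. It contains one spherical harmonic $Y_\ell$, up to a factor, for each even $\ell\ge2$, and no others. For $g=(g_0,g_1)\in X^2$ small, set
\[
A_{b,g}=\{r\vartheta:\ \vartheta\in\Sp,\ 1+g_0(\vartheta)<r<b+g_1(\vartheta)\}.
\]
Let $F_i(b,g)\in X$ be the function $\vartheta\mapsto u_{A_{b,g}}((r_i+g_i(\vartheta))\vartheta)$ minus its mean. By Lemma~\ref{lem:dependence}, the map $F=(F_0,F_1)$ is smooth near $(1,\infty)\times\{0\}$. Clearly $F(b,0)=0$, and we look for zeros with $g\ne0$.

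\emph{\underline{Step (i).} The linearization.} Differentiating~\eqref{eq:cap} along $t\mapsto A_{b,tg}$, we find that the derivative $v$ of the solution at $t=0$ satisfies
\[
Lv=0\quad\text{in }A_b,\qquad\de_rv=-u''(r_i)\,g_i\quad\text{on }\{r=r_i\},
\]
and that $D_gF_i(b,0)g=v|_{r=r_i}+u'(r_i)g_i$. By Schauder theory, $g\mapsto v$ is bounded from $X^2$ to $C^{3,\alpha}(\overline{A_b})$. Thus $D_gF(b,0)$ is a compact perturbation of the isomorphism $\diag(-p,p)$.

The operator $D_gF(b,0)$ commutes with the $L^2$ projection onto each plane $E_\ell=\R^2Y_\ell$, on which it acts through a $2\times2$ matrix $M_\ell(b)$. To compute it, given $\xi\in\R^2$ let $\psi_\xi$ solve~\eqref{eq:ode} with $\lambda=\lambda_\ell$ and $\psi_\xi(r_i)=\xi_i$. Set $(\mathcal D\xi)_i=\epsilon_im_i\psi_\xi'(r_i)$ and $\Sigma=\diag(\sigma_0,\sigma_1)$. An integration by parts shows that $\mathcal D$ is symmetric and positive definite, and that
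\[
\xi\cdot(\mathcal D-\Sigma)\xi=Q_{\lambda_\ell}(\psi_\xi).
\]
If $g=\zeta Y_\ell$ with $\zeta\in\R^2$, then $v=\psi Y_\ell$ with $\epsilon_im_i\psi'(r_i)=-\sigma_i\,\epsilon_ip\,\zeta_i$. Consequently,
\[
M_\ell(b)=\mathcal D^{-1}(\mathcal D-\Sigma)\diag(-p,p).
\]
The space $H^1(1,b)$ is the $Q_{\lambda_\ell}$-orthogonal sum of $\{\psi_\xi:\xi\in\R^2\}$ and of $H_0^1(1,b)$, and $Q_{\lambda_\ell}$ is positive definite on the latter. Hence $\mathcal D-\Sigma$ has the same index and nullity as $Q_{\lambda_\ell}$. Since $\lambda_\ell>n-1=\Lambda_2(b)$, we conclude that
\begin{equation}\label{eq:sign}
\operatorname{sign}\det M_\ell(b)=\operatorname{sign}\big(\Lambda_1(b)-\lambda_\ell\big).
\end{equation}

\emph{\underline{Step (ii).} Bifurcation.} By Lemma~\ref{lem:eigenvalues}, for any large even $\ell$ there is a compact interval $I\subset(1,\infty)$ on which $|\Lambda_1-\lambda_\ell|\le1$, and at whose endpoints $\Lambda_1-\lambda_\ell$ has opposite signs. Let $E^\perp$ be the $L^2$-orthogonal complement of $E_\ell$ in $X^2$. For $b\in I$ and all even $j\ge2$ with $j\ne\ell$, the matrix $M_j(b)$ is invertible by~\eqref{eq:sign}. Thus $D_gF(b,0)$ is injective on $E^\perp$, and it is an isomorphism of $E^\perp$ by the Fredholm alternative.

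By the implicit function theorem and the compactness of $I$, for $b\in I$ and small $\zeta\in\R^2$ there is a unique small $g^\perp(b,\zeta)\in E^\perp$ such that
\[
F\big(b,\zeta Y_\ell+g^\perp(b,\zeta)\big)=\Psi(b,\zeta)\,Y_\ell\qquad\text{for some }\Psi(b,\zeta)\in\R^2.
\]
The map $\Psi$ is smooth, $\Psi(b,0)=0$ and $D_\zeta\Psi(b,0)=M_\ell(b)$. By~\eqref{eq:sign}, for every small $\e>0$ the Brouwer degree of $\Psi(b,\cdot)$ on $\{|\zeta|<\e\}$ equals $1$ at one endpoint of $I$ and $-1$ at the other. Therefore $\Psi(b,\zeta)=0$ for some $b\in I$ and some $\zeta$ with $|\zeta|=\e$. This gives $g\ne0$ with $F(b,g)=0$.

\emph{\underline{Step (iii).} Conclusion.} The solution in $A_{b,g}$ is of class $C^{2,\alpha}$ up to the boundary and is constant on each boundary component, where its gradient has constant length $p>0$. By the regularity theorem of Kinderlehrer and Nirenberg~\cite{KN}, these conditions, for a solution of an analytic elliptic equation, imply that $\de A_{b,g}$ is analytic. Then $A_{b,g}$ is a Miranda domain by Theorem~\ref{thm:main}. Its barycenter is the origin. If it were radially symmetric, then $g_0$ and $g_1$ would be constant, hence zero, against $g\ne0$.
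\end{proof}

\section{The lifted volume}\label{sec:volume}

A weaker form of Miranda's question is whether the inner tube lifts at least as much liquid over its own section as the outer tube does. For a smooth $\Om$, the failure of this property is measured by
\[
\Delta(\Om)=\sup\Big\{\int_\om(u_\Om-u_\om):\ \om\subset\Om\text{ smooth domain}\Big\}\ge0.
\]
In contrast with Theorem~\ref{thm:main}, the condition $\Delta(\Om)=0$ is not rigid.

\begin{prop}\label{prop:near}
Fix a ball $B$. If $\Om$ is smooth and sufficiently close to $B$ in $C^{3,\alpha}$, then $\Delta(\Om)=0$.
\end{prop}

\begin{proof}
Let $u=u_\Om$, let $d$ be the signed distance from $\de\Om$, and let $\chi$ be a fixed cutoff function, supported in a thin neighborhood of $\de B$ and equal to $1$ near $\de B$. Define
\[
V=\chi\,\big(Tu-(Tu\cdot\nabla d)\nabla d\big),\qquad Z_i=(Tu)_i-\sum_j\de_j\big(d\,(V_i\,\de_jd-V_j\,\de_id)\big).
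\]
By antisymmetry $\dive Z=\ka u$, while $Z=Tu-V=\beta\nu$ on $\de\Om$. If $\Om=B$, then $V=0$ and $|Z|=s$, where $s$ is the radial function in~\eqref{eq:radial}. In that case $|Z|<\beta$ in $B$, and $\de_\nu|Z|^2>0$ on $\de B$. By Lemma~\ref{lem:dependence} with $k=3$, the field $Z$ depends continuously in $C^1$ on the domain. Hence $|Z|\le\beta$ in $\Om$ whenever $\Om$ is close to $B$. For every smooth $\om\subset\Om$ we get
\[
\ka\int_\om u_\Om=\int_{\de\om}Z\cdot\nu\le\beta P(\om),
\]
and the claim follows from~\eqref{eq:volume}.
\end{proof}

For comparison, we determine the size of the effect in the small gravity regime of Theorem~\ref{thm:FK}. Let $\Om^r=\{x\in\Om:\dist(x,\de\Om)\ge r\}$. We use the following theorem of Leonardi and Saracco~\cite[Theorem~2.3]{LS}. Suppose that $\Om\subset\R^2$ is a Jordan domain with $|\de\Om|=0$, that $r^{-1}$ is at least its Cheeger constant $\inf_{E\subset\Om}P(E)/|E|$, and that $\Om^r$ is path-connected. Then $\Om^r+B_r$ minimizes $P(E)-|E|/r$ among subsets of $\Om$.

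\begin{prop}\label{prop:defect}
Let $\Om\subset\R^2$ be a smooth Jordan domain and $r=|\Om|/P(\Om)$. Assume that $\Om^r$ is path-connected, and that there is a zero gravity solution, that is, a function $w\in C^2(\overline\Om)$ with $\dive Tw=\beta/r$ in $\Om$ and $Tw\cdot\nu=\beta$ on $\de\Om$. Then, for all $\ka>0$,
\[
\Big|\Delta(\Om)-\frac\beta{\ka r}\big(|\Om^r|-\pi r^2\big)\Big|\le|\Om|\osc w.
\]
\end{prop}

\begin{proof}
Comparing $u_\Om$ with $w-\max w+\beta/(\ka r)$ and with $w-\min w+\beta/(\ka r)$, we obtain $|u_\Om-\beta/(\ka r)|\le\osc w$. By~\eqref{eq:volume}, it is then enough to show that
\[
\sup_\om\Big(\frac{|\om|}r-P(\om)\Big)=\frac{|\Om^r|-\pi r^2}r.
\]
By~\cite[Lemma~5.1]{LNS}, the set $\Om^r$ has reach at least $r$, and it is simply connected. Steiner's formulas therefore give a number $M\ge0$ such that the sets $E_\rho=\Om^r+B_\rho$, for $0<\rho\le r$, satisfy
\[
|E_\rho|=|\Om^r|+M\rho+\pi\rho^2,\qquad P(E_\rho)=M+2\pi\rho.
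\]
The right-hand side of the desired identity is thus $|E_r|/r-P(E_r)$. Since $r^{-1}$ is at least the Cheeger constant, the theorem quoted above shows that it bounds the supremum. Conversely, for $\rho<r$ the set $E_\rho$ is a $C^{1,1}$ domain compactly contained in $\Om$, so it can be approximated in area and perimeter by smooth subdomains. We conclude by letting $\rho\uparrow r$.
\end{proof}

\end{document}
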